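\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{res}[thm]{Result}
\newtheorem{crl}[thm]{Corollary}
\newtheorem*{repmain}{Theorem \ref{Thm_Main}}
\newtheorem*{replinear}{Theorem \ref{Thm_Linear}}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{prob}[thm]{Open Problem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\pg}{\textnormal{PG}}
\newcommand{\Sat}{\mathcal{S}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\rho}{\varrho}

\title{Saturating sets from subgeometries: a short proof of Denaux's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $q=(q')^{\rho+1}$, with $q'$ a prime power. Denaux proved that $\pg(N,q)$ has a $\rho$-saturating set of size at most $\frac{(\rho+1)(\rho+2)}{2}(q')^{N-\rho}$ plus terms of lower order. We prove this in less than a page of elementary linear algebra, for all $0<\rho<N$ and all $q'$, and without the added terms. The proof shows that the first layer of Denaux's construction already saturates the whole space.

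As a supplement, we use the same method to obtain a leading coefficient that is linear in $\rho$, which answers a question of Denaux.
\end{abstract}

\section{Motivation}

Small saturating sets of $\pg(N,q)$ are the geometric form of short linear covering codes. When $q$ is a $(\rho+1)$th power, Denaux \cite{Denaux} constructed $\rho$-saturating sets whose size is optimal up to a factor of order $\rho$. His proof is long, and our purpose is to replace it by a short one.

\section{Preliminaries}

In all that follows, $N$ and $\rho$ are integers with $0<\rho<N$, $q'$ is a prime power and $q=(q')^{\rho+1}$. For elements of $\FF_q$, the words \emph{independent}, \emph{span} and \emph{basis} refer to $\FF_q$ as a $(\rho+1)$-dimensional vector space over $\FF_{q'}$. We fix $\alpha$ with $\FF_q=\FF_{q'}[\alpha]$, so that $1,\alpha,\dots,\alpha^\rho$ is a basis.

The unit vectors of $\FF_q^{\rho+1}$ are $e_0,\dots,e_\rho$. We write the coordinates of a point of $\pg(N,q)$ as $(x,y)$, with $x=(x_0,\dots,x_\rho)\in\FF_q^{\rho+1}$ and $y\in\FF_q^{N-\rho}$.

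\begin{df}
A point set $\Sat$ of $\pg(N,q)$ \emph{$\rho$-saturates} a point $P$ if $P$ lies in the span of at most $\rho+1$ points of $\Sat$. We call $\Sat$ a \emph{$\rho$-saturating set} if it $\rho$-saturates every point but does not $(\rho-1)$-saturate every point. The smallest size of such a set is denoted by $s_q(N,\rho)$.
\end{df}

\section{Outline and main results}

The theorem to be reproved is the following.

\begin{res}[{\cite[Theorem 7.2.10]{Denaux}}]\label{Res_Denaux}
If $1<\rho<N$ and $q=(q')^{\rho+1}$, then
\[
s_q(N,\rho)\leq\frac{(\rho+1)(\rho+2)}{2}(q')^{N-\rho}+\rho(\rho+1)\frac{(q')^{N-\rho}-1}{q'-1}.
\]
\end{res}

Sections \ref{Sect_Codes} and \ref{Sect_Comp} give the context and credit earlier work. Section \ref{Sect_Proof} can be read at once. It contains the entire proof, uses no result from the literature, and gives a stronger bound.

\begin{repmain}
For all $0<\rho<N$ and every prime power $q'$, with $q=(q')^{\rho+1}$,
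\[
s_q(N,\rho)\leq\frac{(\rho+1)(\rho+2)}{2}(q')^{N-\rho}-\frac{\rho(\rho+1)}{2}.
\]
\end{repmain}

This also implies the finer bound \cite[Theorem 7.2.9]{Denaux}, of which Result \ref{Res_Denaux} is a simplified form (see Remark \ref{Rmk_Finer}). Section \ref{Sect_Linear} is not needed for any of the above. It applies the method a second time to lower the leading coefficient.

\begin{replinear}
For all $0<\rho<N$ and every prime power $q'$, with $q=(q')^{\rho+1}$,
\[
s_q(N,\rho)\leq(5\rho+3)\frac{(q')^{N-\rho+1}-1}{q'-1}.
\]
If $q'>\rho$, then $5\rho+3$ can be replaced by $2\rho+1$.
\end{replinear}

\section{Covering codes and the lower bound}\label{Sect_Codes}

The \emph{covering radius} of a linear code with parity check matrix $H$ is the least $R$ such that every syndrome is a combination of at most $R$ columns of $H$. Let $\ell_q(r,R)$ be the least length of a $q$-ary linear code of codimension $r$ and covering radius $R$. Reading columns as points gives $\ell_q(r,R)=s_q(r-1,R-1)$.

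Upper bounds are measured against the counting bound \cite[Proposition 4.2.1]{Denaux}
\begin{equation}\label{Eq_Lower}
s_q(N,\rho)>\frac{\rho+1}{\mathrm{e}}\,(q')^{N-\rho},
\end{equation}
where $\mathrm{e}$ is Euler's number. In view of \eqref{Eq_Lower}, Denaux asked whether the quadratic coefficient in Result \ref{Res_Denaux} can be made linear in $\rho$ \cite[Open Problem 7.2.12]{Denaux}.

\section{Comparison with known results and proofs}\label{Sect_Comp}

\subsection{Mixed subgeometries}

The first construction of the type used here is due to Davydov, who took three Baer sublines through a common point and removed that point.

\begin{res}[{\cite[Theorem 5.2]{Davydov}}]
If $q$ is a square, then $s_q(2,1)\leq3\sqrt{q}-1$.
\end{res}

Denaux generalised this to a \emph{flower}: $\rho+1$ independent $(N-\rho)$-spaces, the \emph{petals}, through a common $(N-\rho-1)$-space, the \emph{pistil}. The petals carry the affine parts of $1,2,\dots,\rho+1$ subgeometries, respectively. His proof, the only one we know that covers the whole range of Result \ref{Res_Denaux}, has three stages.
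\begin{enumerate}
\item One flower saturates the points that lie in the span of no $\rho$ petals \cite[Lemma 7.2.1]{Denaux}. This rests on an isomorphism between two point-line geometries, and on the notions of parallelism, projection and shadow developed from it \cite[Section 6]{Denaux}.
\item The other points outside the pistil are reached by stacking $\min\{\rho,N-\rho\}$ flowers, with extra points if $q'=2$, and by a case analysis \cite[Construction 7.2.4, Lemma 7.2.8]{Denaux}.
\item The construction is repeated inside the pistil, and the sizes are summed.
\end{enumerate}

The set in Construction \ref{Constr_Main} is not new: it is a single flower of Denaux, written in coordinates, and for $N=2$ it is Davydov's set. Likewise, the greedy choice in Lemma \ref{Lm_Expansion} is an algebraic form of the dimension-raising step in his first stage. What is new is that this one flower saturates \emph{every} point. The second and third stages are replaced by one identity each, namely \eqref{Eq_Split} and \eqref{Eq_Zero}, and no point-line geometries are needed.

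Our Lemma \ref{Lm_Lift} has close relatives. For saturating linear sets, Bartoli, Borello and Marino \cite[proof of Theorem 2.1]{BartoliBorelloMarino} read off independent coefficients from one block of coordinates, complete them, and then solve for the other coordinates; see also Bonini, Borello and Byrne \cite[Subsection 4.2]{BoniniBorelloByrne}. The principle that no auxiliary points are needed when every vector has a representation of maximal length is familiar from Davydov's $q^m$-concatenating constructions; see \cite[Construction QM$_3$]{DavydovEtAl}.

\subsection{Strong blocking sets}

A second approach, due to Davydov, Giulietti, Marcugini and Pambianco \cite{DavydovEtAl}, uses strong blocking sets of a single subgeometry $\pg(N,q')$. Their general construction has leading coefficient $\binom{N+1}{\rho}$. The sets of Fancsali and Sziklai \cite{FancsaliSziklai} give the following.

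\begin{res}[{see \cite[Subsection 5.2]{Denaux}}]
If $1<\rho<N$ and $q'>N+1$, then
\[
s_q(N,\rho)\leq\big((N-\rho+1)\rho+1\big)\frac{(q')^{N-\rho+1}-1}{q'-1}.
\]
\end{res}

Theorem \ref{Thm_Linear} matches this bound if $\rho=N-1$ and improves it otherwise. For $\rho=N-1$, a linear coefficient for all $q'$ already follows from work of H\'eger and Nagy \cite{HegerNagy}. For special parameters, for instance when $\rho+1$ divides $N+1$, bounds better than ours are known; these are surveyed in \cite[Section 5]{Denaux}.

\section{Constructing the saturating set}\label{Sect_Proof}

To saturate a point $(x,y)$, we write $x$ as a combination whose coefficients form a basis of $\FF_q$. The same coefficients then serve for every $y$.

\begin{df}
Let $U\subseteq\FF_q^{\rho+1}$. A \emph{$U$-expansion} of a vector $x\in\FF_q^{\rho+1}$ is an expression
\[
x=c_1u_1+\dots+c_du_d,\qquad d\geq1,
\]
in which $c_1,\dots,c_d\in\FF_q$ are independent and $u_1,\dots,u_d\in U$ need not be distinct. It is \emph{full} if $d=\rho+1$. We write $\Sat(U)$ for the set of points of $\pg(N,q)$ represented by the non-zero vectors of $U\times\FF_{q'}^{N-\rho}$.
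\end{df}

\begin{lm}\label{Lm_Lift}
If $x$ has a full $U$-expansion, then $\Sat(U)$ $\rho$-saturates every point of the form $(x,y)$.
\end{lm}
\begin{proof}
Let $x=\sum_{i=1}^{\rho+1}c_iu_i$ be a full expansion. The $c_i$ form a basis. Expressing each coordinate of $y$ in this basis gives $y=\sum_{i=1}^{\rho+1}c_iv_i$ with $v_i\in\FF_{q'}^{N-\rho}$. Hence $(x,y)=\sum_{i=1}^{\rho+1}c_i(u_i,v_i)$.
\end{proof}

\begin{constr}\label{Constr_Main}
Take the point set $\Sat(U_0)$, where $U_0:=\{\alpha^{-k}e_j:0\leq k\leq j\leq\rho\}$.
\end{constr}

\begin{lm}\label{Lm_Expansion}
Every $x\in\FF_q^{\rho+1}$ has a full $U_0$-expansion.
\end{lm}
\begin{proof}
We first find some expansion. If $x=0$, take
\begin{equation}\label{Eq_Zero}
0=1\cdot e_1+(-\alpha)\cdot(\alpha^{-1}e_1).
\end{equation}
If $x\neq0$, treat the indices $j$ with $x_j\neq0$ in increasing order, choosing one term for each. On reaching $j$, we have chosen at most $j$ coefficients. So one of the $j+1$ independent elements $x_j,\alpha x_j,\dots,\alpha^jx_j$, say $\alpha^kx_j$, lies outside their span. Choose the term $(\alpha^kx_j)\cdot(\alpha^{-k}e_j)=x_je_j$. The chosen terms have independent coefficients and sum to $x$.

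Now let $x=c_1u_1+\dots+c_du_d$ be an expansion with $d\leq\rho$. Pick $b\in\FF_q$ outside the span of $c_1,\dots,c_d$ and split the first term:
\begin{equation}\label{Eq_Split}
c_1u_1=bu_1+(c_1-b)u_1.
\end{equation}
As $b,c_1-b,c_2,\dots,c_d$ are independent, we get an expansion with $d+1$ terms. Repeat until it is full.
\end{proof}

\begin{thm}\label{Thm_Main}
For all $0<\rho<N$ and every prime power $q'$, with $q=(q')^{\rho+1}$,
\[
s_q(N,\rho)\leq\frac{(\rho+1)(\rho+2)}{2}(q')^{N-\rho}-\frac{\rho(\rho+1)}{2}.
\]
\end{thm}
\begin{proof}
By Lemmas \ref{Lm_Lift} and \ref{Lm_Expansion}, $\Sat(U_0)$ $\rho$-saturates every point. It does not $(\rho-1)$-saturate the point $(e_0+\dots+e_\rho,0)$, because each vector of $U_0$ has only one non-zero coordinate. So $\Sat(U_0)$ is a $\rho$-saturating set.

The vectors $(u,0)$ with $u\in U_0$ represent only $\rho+1$ points. Hence
\[
|\Sat(U_0)|\leq|U_0|\big((q')^{N-\rho}-1\big)+\rho+1,
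\]
and substituting $|U_0|=\frac{(\rho+1)(\rho+2)}{2}$ gives the bound.
\end{proof}

This completes the proof of Result \ref{Res_Denaux}. For codes, the theorem reads as follows.

\begin{crl}
If $1<R<r$ and $q=(q')^R$, then $\ell_q(r,R)\leq\frac{R(R+1)}{2}(q')^{r-R}-\frac{R(R-1)}{2}$.
\end{crl}

\begin{rmk}\label{Rmk_Finer}
The bound of Theorem \ref{Thm_Main} never exceeds that of \cite[Theorem 7.2.9]{Denaux}. To see this, write $N+1=k(\rho+1)+\ell$ with $1\leq\ell\leq\rho+1$, as is done there. Omit from that bound the non-negative term that occurs only for $q'=2$, and subtract ours. The difference is a polynomial in $q'$. Its non-constant terms have coefficients $\frac{(\rho+1)(\rho+2)}{2}$ or
\[
a_\lambda(j):=\tfrac12\big(\lambda(2\rho-\lambda+2j+1)-j(3j+1)\big),\qquad\lambda\in\{\rho,\ell\},\quad1\leq j<\lambda.
\]
These are non-negative, since $a_\lambda$ is concave, $a_\lambda(0)\geq0$ and $a_\lambda(\lambda-1)=\rho\lambda-(\lambda-1)^2\geq0$. As $\sum_{j=1}^{\lambda-1}a_\lambda(j)=\frac12\lambda(\lambda-1)(2\rho-\lambda+1)$, the polynomial takes the value $(k-1)(\rho+1)\geq0$ at $1$. It is therefore non-negative at every $q'\geq1$.
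\end{rmk}

\section{Obtaining a linear leading coefficient}\label{Sect_Linear}

We now apply Lemma \ref{Lm_Lift} to a smaller set $U$, which only has to expand the vectors with $x_0=1$.

\begin{lm}\label{Lm_Affine}
If every vector $(1,w)$ with $w\in\FF_q^\rho$ has a full $U$-expansion, then
\[
s_q(N,\rho)\leq|U|\frac{(q')^{N-\rho+1}-1}{q'-1}.
\]
\end{lm}
\begin{proof}
By Lemma \ref{Lm_Lift}, at most $|U|(q')^{N-\rho}$ points suffice to $\rho$-saturate the complement of the hyperplane $x_0=0$. Repeat this inside the hyperplane, and continue until a $\rho$-dimensional subspace remains. That subspace is spanned by $\rho+1$ points, and $\rho+1\leq|U|$ because $U$ spans $\FF_q^{\rho+1}$. We have found at most $|U|\big((q')^{N-\rho}+\dots+q'+1\big)$ points that $\rho$-saturate every point.

It remains to make $\rho$ minimal. In suitable coordinates, these points are the columns of a parity check matrix $(I\mid A)$ of a code with covering radius at most $\rho+1$. Replace the entries of $A$ by zero, one at a time. Each step raises the covering radius by at most one, as the old column is a combination of the new one and a column of $I$. At the end the radius is $N+1$, so at some stage it equals $\rho+1$. The non-zero columns at that stage form a $\rho$-saturating set.
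\end{proof}

The second half of the next proof uses the standard technique of covering a group by random translates; compare \cite[Chapter 12]{CohenEtAl}.

\begin{lm}\label{Lm_SmallU}
There is a set $U$ as in Lemma \ref{Lm_Affine} with $|U|\leq5\rho+3$. If $q'>\rho$, there is one with $|U|\leq2\rho+1$.
\end{lm}
\begin{proof}
Let $f_1,\dots,f_\rho$ be the unit vectors of $\FF_q^\rho$, and let $G$ be the set of all $c\in\FF_q^\rho$ for which $1,c_1,\dots,c_\rho$ is a basis. For $V\subseteq\FF_q^\rho$, put
\[
G(V):=\big\{c_1v^{(1)}+\dots+c_\rho v^{(\rho)}:c\in G,\ v^{(1)},\dots,v^{(\rho)}\in V\big\}.
\]
If $T\subseteq\FF_q^\rho$ satisfies $T+G(V)=\FF_q^\rho$, then $U:=(\{1\}\times T)\cup(\{0\}\times V)$ has the required property.

\medskip
\underline{Case 1}: $q'>\rho$.
Take $V=\{f_1,\dots,f_\rho\}$, so that $G\subseteq G(V)$. Let $T$ consist of the vectors $t(\alpha,\alpha^2,\dots,\alpha^\rho)$ for $\rho+1$ distinct values $t\in\FF_{q'}$. Given $w\in\FF_q^\rho$, write $w_i=\sum_{j=0}^\rho m_{ij}\alpha^j$ with $m_{ij}\in\FF_{q'}$. Then $w-t(\alpha,\dots,\alpha^\rho)\in G$ unless $t$ is an eigenvalue of the matrix $(m_{ij})_{1\leq i,j\leq\rho}$. There are at most $\rho$ eigenvalues, so $w\in T+G$. Here $|U|=2\rho+1$.

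\medskip
\underline{Case 2}: $q'$ arbitrary.
Let $\varepsilon$ be the proportion of $\FF_q^\rho$ outside $G$. Counting bases gives
\[
1-\varepsilon=\prod_{i=1}^\rho\big(1-(q')^{-i}\big)\geq\Big(1-\frac1{q'}\Big)\Big(1-\sum_{i\geq2}(q')^{-i}\Big)=1-\frac1{q'}-\frac1{(q')^2}.
\]
Thus $\varepsilon\leq\frac{3}{2q'}$, and $\varepsilon^3<\frac1{q'}$ because $(q')^2>\frac{27}{8}$.

Let $V$ consist of $f_2,\dots,f_\rho$ and $3(\rho+1)$ vectors drawn uniformly and independently from $\FF_q^\rho$. Fix $w$ with $w_1\neq0$. For each $c\in G$, exactly one vector $v$ satisfies
\[
w=c_1v+c_2f_2+\dots+c_\rho f_\rho.
\]
This $v$ determines $c$, since $c_1=w_1/v_1$ and $c_i=w_i-c_1v_i$ for $i\geq2$. So there are $|G|$ vectors $v$ whose presence in $V$ ensures $w\in G(V)$, and $w\notin G(V)$ has probability at most $\varepsilon^{3(\rho+1)}<1/q$. The vectors with $w_1=0$ make up a proportion $1/q$ of the space. We can therefore fix $V$ such that $G(V)$ misses a proportion less than $2/q$ of $\FF_q^\rho$.

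Now let $T$ consist of $\rho+1$ vectors drawn uniformly and independently. The expected number of vectors outside $T+G(V)$ is less than $q^\rho(2/q)^{\rho+1}=(2/q')^{\rho+1}\leq1$, so for some $T$ there are none. Here $|U|\leq(\rho-1)+4(\rho+1)=5\rho+3$.
\end{proof}

Lemmas \ref{Lm_Affine} and \ref{Lm_SmallU} together prove the following.

\begin{thm}\label{Thm_Linear}
For all $0<\rho<N$ and every prime power $q'$, with $q=(q')^{\rho+1}$,
\[
s_q(N,\rho)\leq(5\rho+3)\frac{(q')^{N-\rho+1}-1}{q'-1}.
\]
If $q'>\rho$, then $5\rho+3$ can be replaced by $2\rho+1$.
\end{thm}

In particular, $s_q(N,\rho)<10(\rho+1)(q')^{N-\rho}$, so \eqref{Eq_Lower} is sharp up to an absolute constant factor. For $q'\leq\rho$, however, our set $U$ is found only by a random choice.

\begin{prob}
For $q'\leq\rho$, give an explicit set $U$ of size $O(\rho)$ that satisfies the hypothesis of Lemma \ref{Lm_Affine}.
\end{prob}

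\begin{thebibliography}{9}

\bibitem{BartoliBorelloMarino}
D.~Bartoli, M.~Borello and G.~Marino.
Saturating linear sets of minimal rank.
arXiv:2306.17081, 2023.

\bibitem{BoniniBorelloByrne}
M.~Bonini, M.~Borello and E.~Byrne.
Saturating systems and the rank-metric covering radius.
\emph{J. Algebraic Combin.}, 58:1173--1202, 2023.

\bibitem{CohenEtAl}
G.~Cohen, I.~Honkala, S.~Litsyn and A.~Lobstein.
\emph{Covering Codes}.
North-Holland, Amsterdam, 1997.

\bibitem{Davydov}
A.~A.~Davydov.
Constructions and families of covering codes and saturated sets of points in projective geometry.
\emph{IEEE Trans. Inform. Theory}, 41:2071--2080, 1995.

\bibitem{DavydovEtAl}
A.~A.~Davydov, M.~Giulietti, S.~Marcugini and F.~Pambianco.
Linear nonbinary covering codes and saturating sets in projective spaces.
\emph{Adv. Math. Commun.}, 5:119--147, 2011. arXiv:0904.3835.

\bibitem{Denaux}
L.~Denaux.
Constructing saturating sets in projective spaces using subgeometries.
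\emph{Des. Codes Cryptogr.}, 90:2113--2144, 2022. arXiv:2008.13459.

\bibitem{FancsaliSziklai}
Sz.~L.~Fancsali and P.~Sziklai.
Higgledy-piggledy subspaces and uniform subspace designs.
\emph{Des. Codes Cryptogr.}, 79:625--645, 2016.

\bibitem{HegerNagy}
T.~H\'eger and Z.~L.~Nagy.
Short minimal codes and covering codes via strong blocking sets in projective spaces.
\emph{IEEE Trans. Inform. Theory}, 68:881--890, 2022.

\end{thebibliography}

\end{document}
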